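# Muon $g-2$: optimal blinding of public data for the hadronic vacuum polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-driven determinations of the hadronic vacuum polarization (HVP) combine cross sections that are already public. Under the existing blinding scheme, comparison with one published integral can restore the result to a small fraction of its uncertainty. This letter gives a replacement that needs no secret offsets. For linear combinations of Gaussian data, with arbitrary tensions and uncertain correlations, the blinded data are independent of every protected result. The scheme is optimal: every other bias-free scheme, linear or not, can be generated from it. Protecting a continuous range of correlation strengths costs only a logarithmic number of $\chi^2$ degrees of freedom.

**Introduction** – The anomalous magnetic moment of the muon, $a_\mu$, has been measured to 127 parts per billion [1]. Its Standard Model prediction is less settled. The $e^+e^-\to\pi^+\pi^-$ cross sections from KLOE, BaBar and CMD-3 [2–4] disagree so strongly that the 2025 White Paper [5] took the leading HVP contribution from lattice QCD alone. New data are arriving [6]. A data-driven value will have to be rebuilt from measurements in tension, by analysts who know which outcome agrees with experiment.

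Keshavarzi, Nomura, Teubner and Wright (KNTW) introduced the first blinding scheme for this purpose [7]. It multiplies the combined cross section by a secret smooth function, and it was still in force in their 2026 study of correlations [8]. Schemes used elsewhere add fictitious states to lattice correlators [9], shift the data along the model [10,11], or alter the covariance matrix or posterior samples [12,13]. These aim to hide the value of a parameter. A combination of published data must also hide where the result lies among its inputs, and which way an analysis choice moves it.

It is well known that Gaussian diagnostics uncorrelated with an estimator can be inspected without biasing it. This fact is used in selective inference [14] and in the adjustment of estimators for pre-tests [15,16]. The closest work is that of Sarfati and Vilfort [16], who adjust an estimator to a given set of checks. This letter solves the converse problem: given a family of estimators and an uncertain covariance matrix, it determines everything that may be shown. It then bounds the resulting loss of diagnostic power and gives a partial unblinding with controlled bias.

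**Blinding motivation** – The KNTW scheme replaces the combined cross section $\sigma(s)$ by $g(s)\sigma(s)$, where

$$g(s)=ab\,(s+s_0)^c,\qquad |c|\le0.05,\qquad s_0\ge-0.01~{\rm GeV}^2. \tag{1}$$

An input dataset $\sigma_{\rm in}$ receives the same factor whenever it is compared with the combination. Their ratio on a plot is therefore not blinded.

Integrals are only slightly better protected. Let $O=\int ds\,f\sigma$ with a positive kernel $f$, and let $O_{\rm in}$ be the published integral of $\sigma_{\rm in}$ over the same range. Put $u=\sigma/\sigma_{\rm in}$, and let a bar denote the average with weight $f\sigma_{\rm in}/O_{\rm in}$. Then

$$O_{\rm in}\frac{O^{\rm blind}}{O_{\rm in}^{\rm blind}}-O=O_{\rm in}\;\overline{(g/\bar g-1)(u-\bar u)} .$$

With $K=\max|g|/\min|g|$, the function $g/\bar g$ has mean one and lies in some interval $[l,Kl]$. Its variance is at most $(Kl-1)(1-l)\le(K-1)^2/4K$. If $\delta$ is the standard deviation of $u$, the Cauchy–Schwarz inequality gives

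$$\left|O_{\rm in}\frac{O^{\rm blind}}{O_{\rm in}^{\rm blind}}-O\right|\le\frac{K-1}{2\sqrt K}\;\delta\;O_{\rm in}. \tag{2}$$

In the range $0.6\le\sqrt s\le0.9$ GeV used in [7], every allowed set of offsets has $K\le(0.80/0.35)^{0.05}$, so the prefactor is below $0.021$. For $O_{\rm in}\simeq370\times10^{-10}$ and a shape difference of $\delta=2\%$, one ratio recovers $a_\mu^{\pi^+\pi^-}$ to within $0.16\times10^{-10}$. The KNT19 uncertainty in this range is $1.3\times10^{-10}$ [17].

A replacement needs a precise goal. Collect the $N$ input points in a Gaussian vector $y$ with mean $m$ and covariance $C$. The mean is arbitrary, so the experiments need not agree. The covariance is known only to lie in a set $\mathcal C$ of positive-definite matrices, which contains the nominal matrix $C_1$. Write $\|x\|_C^2=x^TC^{-1}x$.

Fix the binning, the datasets and the treatment of correlations, and evaluate multiplicative uncertainties on a fixed reference spectrum [18]. A dispersion integral is then a linear function $w^Ty$. For example, let the matrix $A$, of rank $n$, interpolate from $n$ bins to the data points, and let the vector $f$ hold the integration weights. A method is unbiased if $A^Tw=f$. The $\chi^2$ fit is the unbiased method with $Cw\in{\rm ran}\,A$, and it has $\nu=N-n$ degrees of freedom. Local averages and single-experiment integrals are also linear in $y$.

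The additive scheme of [10,11] becomes $y\to y+AR$ with a secret spectrum $R$. The difference $d$ of two unbiased weight vectors obeys $A^Td=0$, so $d^Ty$ is unchanged. One published integral then removes this blinding exactly.

Call everything shown to the analyst the *display*, $Z=\zeta(y,\omega)$. Here $\zeta$ is any measurable map to a list of numbers, and $\omega$ denotes seeds or other random numbers independent of $y$. Let $E$ be a yes/no decision based on $Z$, with probability $p(m)$. Differentiating the Gaussian density gives Stein's identity [19],

$$\big\langle 1_E\;w^T(y-m)\big\rangle=(Cw)\cdot\nabla_m\,p(m). \tag{3}$$

If $E$ is the decision to stop and publish, the left side is $p$ times the resulting shift of the published value. If $w$ is the difference of two methods and $E$ selects the first, it is the selection bias [20]

$$B=\big\langle\hat w^T(y-m)\big\rangle \tag{4}$$

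of the chosen method $\hat w$. A display will be called *blind* for a linear space $W$ of weights if Eq. (3) vanishes for every decision, every $w\in W$, every $C\in\mathcal C$ and every $m$ in some nonempty open set, however small.

**Blinding procedure** – The analysts first declare $W$. It should contain each combination under consideration, for each observable. It should also contain the published numbers they are likely to remember, called *anchors* below. Let $S$ list the results $w^Ty$ for a basis of $W$, and define

$$H={\rm span}\{Cw:\ C\in\mathcal C,\ w\in W\}. \tag{5}$$

Let the columns of $G$ be a basis of $H$, and let $y_{\rm ref}\in{\rm ran}\,A$ be a fixed reference spectrum. The blinded data are

$$y^{\rm blind}=y-P\,(y-y_{\rm ref}),\qquad P=G\,(G^TC_1^{-1}G)^{-1}G^TC_1^{-1}. \tag{6}$$

The usual software is run on $y^{\rm blind}$ with the original covariance matrices. Fit weights and propagated uncertainties do not depend on $y$ and are unaffected. Both $P$ and $y_{\rm ref}$ can be published. The scheme has three properties.

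(i) *The integrals reveal nothing.* Every $w\in W$ gives $w^Ty^{\rm blind}=w^Ty_{\rm ref}$, and every value of $S$ is compatible with the same $y^{\rm blind}$. This requires no statistical assumption.

(ii) *The remaining data cause no bias.* For every $m$ and every $C\in\mathcal C$, $y^{\rm blind}$ is independent of $S$.

(iii) *Nothing more can be shown.* A display is blind for $W$ if and only if it can be generated from $y^{\rm blind}$ and independent random numbers, with the same distribution for almost every $y$.

For (i), $C_1w$ lies in $H$, so $w=C_1^{-1}Gx$ for some $x$, and Eq. (6) gives $w^TP=w^T$. Also, $P$ is the identity on $H$. Adding $C_1w'$ to $y$, with $w'\in W$, therefore leaves $y^{\rm blind}$ unchanged. This moves $S$ to any desired value, because $C_1$ is positive definite on $W$.

For (ii), the covariance of $y^{\rm blind}$ with $w^Ty$ is $(1-P)Cw=0$. Since $y^{\rm blind}$ and $S$ are jointly Gaussian, they are independent. This also proves the "if" part of (iii).

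For the converse, take a blind display and a decision $E$, and let $q(y)$ be the probability of $E$ given $y$. The function $p(m)$ is the convolution of the bounded function $q$ with a Gaussian, so it is real analytic. By Eq. (3), its derivative along $Cw$ vanishes on an open set, and hence everywhere. Thus, for all $t$ and $m$,

$$\int d^Ny\;\big[q(y+tCw)-q(y)\big]\,e^{-\|y-m\|_C^2/2}=0. \tag{7}$$

Up to a nonzero factor, this is the Laplace transform of the bracket times $e^{-\|y\|_C^2/2}$. The bracket therefore vanishes almost everywhere.

The function $q$ does not depend on $C$, so shifts belonging to different $C$ and $w$ can be composed. Hence $q(y+h)=q(y)$ almost everywhere for each $h\in H$. By Fubini's theorem, for almost every $y$ this holds for almost every $h$. Now draw $h$ from any fixed density on $H$. Since $y^{\rm blind}-y\in H$, the average of $q(y^{\rm blind}+h)$ equals $q(y)$. Applying this to a countable family of decisions that determines the distribution shows that $\zeta(y^{\rm blind}+h,\omega)$ reproduces the display. This proves (iii).

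By (ii), a nonzero method $\hat w\in W$ may be chosen after unlimited study of $y^{\rm blind}$, and its pull $\hat w^T(y-m)/(\hat w^TC\hat w)^{1/2}$ is still exactly standard normal. The anchors are functions of $S$. An analyst who knows them therefore has the same conditional distribution for $S$ with or without $y^{\rm blind}$, for each $m$ and $C$.

A suspected unreported effect of shape $v$, such as a normalization error in one experiment, is covered by adding $C_1+vv^T$ to $\mathcal C$. If $v$ affects any protected result, this puts $v$ in $H$. The blinded data are then unchanged by the effect, whatever its size or distribution.

Validation uses the residuals of

$$\chi^2_{\rm blind}=\min_{R,\;h\in H}\big\|y^{\rm blind}-AR-h\big\|_C^2, \tag{8}$$

which are identical for $y$ and $y^{\rm blind}$. If $C$ is correct and $m\in{\rm ran}\,A+H$, this statistic has a $\chi^2$ distribution with $\nu-\ell$ degrees of freedom, where

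$$\ell=\dim({\rm ran}\,A+H)-n .$$

A defect in the data raises its mean by the squared distance of the defect from ${\rm ran}\,A+H$. Summed over a basis of defects orthonormal in $\|\cdot\|_C$, this is $\nu-\ell$, compared with $\nu$ without blinding. The average sensitivity retained is thus $1-\ell/\nu$.

By (iii), no scheme can avoid this loss. For a nonzero difference $d\in W$ of unbiased methods, the shift $y\to y+tCd$ changes the true minimum $\chi^2$ by $2t\,d^Ty+t^2d^TCd$. Once tensions are allowed, no blind display can therefore preserve the true $\chi^2$, which is the design goal of [10]. Some restriction of the methods is also necessary. If $W$ contains every unbiased method, then $H\supset C_1\ker A^T$ and $\ell=\nu$, so no consistency test survives.

The scheme is useful because $\ell$ is small for important families of choices (Table I). The first two rows follow directly from Eq. (5). For the third, let the columns of $U$ be the shapes of fully correlated systematic effects. Allow their sizes and mutual correlations to vary freely, so that $C=C_1+U\Gamma U^T$. A fit using any such $C$ has $Cw\in{\rm ran}\,A$. Hence $C'w\in{\rm ran}\,A+{\rm ran}\,U$ for every other member $C'$.

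| Protected family | Bound on $\ell$ |
|---|---|
| $J$ methods or anchors, with $\mathcal C$ in the span of $L$ matrices | $JL$ |
| Each unreported effect of given shape | one more |
| All fits and observables with $C=C_1+U\Gamma U^T$ | ${\rm rank}\,U$ |
| All global correlation strengths, for one observable, to the accuracy of Eq. (12) | $k+2$, with $k$ from Eq. (10) |

TABLE I. Degrees of freedom lost to blinding.

The last row concerns the global decorrelation of [8],

$$C_\alpha=(1-\alpha)C_0+\alpha C_1,\qquad 0\le\alpha\le1,$$

where $C_0$ has the systematic correlations removed. Let $w_\alpha$ be the fit weights. Suppose that $\lambda_-C_0\le C_1\le\lambda_+C_0$, and put $\kappa=\lambda_+/\lambda_->1$. Choose a basis $Q$ of $\ker A^T$ with $Q^TC_0Q=1$ and $Q^TC_1Q={\rm diag}(\lambda_i)$, so that $\lambda_i\in[\lambda_-,\lambda_+]$. Writing $w_\alpha=w_0+Qx(\alpha)$, the fit condition $Q^TC_\alpha w_\alpha=0$ gives

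$$x_i(\alpha)=x_i(1)\,\frac{\lambda_i}{\lambda_i+t},\qquad t=\frac{1-\alpha}{\alpha}. \tag{9}$$

If the $\lambda_i$ are distinct and no $x_i(1)$ vanishes, these vectors span all $\nu$ dimensions. Protecting every fit exactly would then leave nothing to validate. A negligible change to the fits avoids this, using a known rational approximation of $1/(\lambda+t)$ [21].

Let $r(\lambda)=\prod_{j=1}^k(\lambda-t_j)/(\lambda+t_j)$. For Zolotarev's choice of distinct points $t_j\in[\lambda_-,\lambda_+]$, one has $|r|\le2\exp[-\pi^2k/(2\ln4\kappa)]$ on that interval [22]. Thus $|r(\lambda_i)|\le\epsilon<1$ for

$$k=\left\lceil\frac{2}{\pi^2}\,\ln(4\kappa)\,\ln\frac2\epsilon\right\rceil. \tag{10}$$

Since $r(-t)=1/r(t)$, partial fractions in $\lambda$ give

$$\frac{1-r(\lambda)r(t)}{\lambda+t}=\sum_{j=1}^k\frac{c_j(t)}{\lambda+t_j}. \tag{11}$$

With $\alpha_j=1/(1+t_j)$, define the unbiased method

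$$\tilde w_\alpha=w_0+\sum_jc_j(t)\,(w_{\alpha_j}-w_0).$$

Its coordinates are $x_i(\alpha)[1-r(\lambda_i)r(t)]$. For $t\ge0$ one has $|r(t)|\le1$ and $|x_i(\alpha)|\le|x_i(1)|$. With $z=Q^Ty$, it follows that

$$\big|(w_\alpha-\tilde w_\alpha)^Ty\big|\le\epsilon\sum_i|x_i(1)z_i|\le\epsilon\,\Delta\sqrt{\chi^2}. \tag{12}$$

Here $\chi^2=\sum_iz_i^2/\lambda_i$ is the true minimum of the nominal fit, and $\Delta^2=\sum_i\lambda_ix_i(1)^2$ is the nominal variance of $(w_1-w_0)^Ty$. The bound holds for all $\alpha$ and for any data, whatever their tension.

The analysts use $\tilde w_\alpha$ for $0<\alpha<1$ and the exact fits at the endpoints. All of these lie in the span of $w_0$, $w_1$ and the $w_{\alpha_j}$, so they are protected exactly. For each of these $k+2$ fits, one combination of $C_0w$ and $C_1w$ lies in ${\rm ran}\,A$. Hence $\ell\le k+2$.

Methods outside $W$ admit an approximate guarantee. Examples are a scan of the local decorrelation of [8] and an iterated, nonlinear fit. Consider $M$ integrable, differentiable estimators $F_j(y)$, fixed in advance, and let

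$$\eta=\sup_{j,y}\ \min_{h\in H}\|C\nabla F_j(y)-h\|_C .$$

Write $y=m+C^{1/2}(\xi_\parallel+\xi_\perp)$, splitting a standard Gaussian vector along and orthogonal to $C^{-1/2}H$. The blinded data depend only on $\xi_\perp$, and each $F_j$ has Lipschitz constant at most $\eta$ in $\xi_\perp$. So does $X_j=\langle F_j|\xi_\perp\rangle-\langle F_j\rangle$. Gaussian concentration [23] then gives $\langle e^{tX_j}\rangle\le e^{t^2\eta^2/2}$. The mean of $F_j-\langle F_j\rangle$ for the chosen $j$ therefore obeys

$$B\le\big\langle\max_jX_j\big\rangle\le\inf_{t>0}\left(\frac{\ln M}{t}+\frac{t\eta^2}{2}\right)=\eta\sqrt{2\ln M}. \tag{13}$$

For linear methods, $\eta$ can be computed without looking at the data.

As in [7], the unblinding can proceed in two stages. The first permits a limited check for gross errors in the protected results. Let $\Sigma$ be the covariance of $S$, and suppose that $\Sigma\le\bar\Sigma$ throughout $\mathcal C$. Borrowing the randomization used in selective inference [24], an external blinder releases, once,

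$$S+\xi,\qquad \xi\sim\mathcal N\big(0,(\theta^{-2}-1)\bar\Sigma\big),\qquad 0<\theta<1. \tag{14}$$

For a bounded set of methods in $W$, let $B_{\rm open}$ be the largest bias attainable with no blinding. Let $B_{\rm anc}$ be the largest attainable from the anchors alone, which no scheme can remove. An analyst holding the anchors, $y^{\rm blind}$ and Eq. (14) is limited to

$$B\le B_{\rm anc}+\theta\,(B_{\rm open}-B_{\rm anc}). \tag{15}$$

To prove this it suffices to take $\bar\Sigma=\Sigma$, because an analyst could add any further noise unaided. Choose standard normal coordinates $(S_1,S_2)$ for $S-\langle S\rangle$, with the anchors equivalent to $S_1$. By (ii), $y^{\rm blind}$ does not affect their conditional mean. That mean is $(S_1,\theta^2(S_2+\xi_2))$, which is distributed as

$$(S_1,\theta S_2)=(1-\theta)(S_1,0)+\theta(S_1,S_2).$$

The largest bias is the average of a maximum of linear functions of this vector, and convexity gives Eq. (15). Before the release, the same argument with $\theta=0$ gives exactly $B_{\rm anc}$.

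This stage is also close to optimal. Take a known $C$, no anchors, and two methods whose difference $d^Ty$ has standard deviation $\Delta$. Equation (14) permits a bias $\theta\Delta/\sqrt{2\pi}$. A defect $m\to m+TCd/\Delta$ separates the methods by a further $T$ standard deviations, and it changes the pass probability of the best test by $\tau={\rm erf}(\theta T/\sqrt8)$. For any display offering the same $\tau$, Eq. (3) and the mean value theorem give a bias of at least $\Delta\tau/T$ at some intermediate $m$. The ratio of the two biases is $\theta T/(\sqrt{2\pi}\,\tau)$, which is below $1.08$ for $\tau\le1/2$.

In the second stage the method is frozen, together with the rules for error inflation and for uncertainties due to tensions. It is then run on the original data.

**Example implementation** – Two experiments measure the same four bins with unit uncorrelated errors. Their data $y_1$ and $y_2$ are expressed as deviations from the reference spectrum. The observable is the sum over bins, $f=(1,1,1,1)$, and the anchors are $O_1=f\cdot y_1$ and $O_2=f\cdot y_2$. The first experiment also has a systematic effect of shape $v=(-1,0,1,2)$, whose variance $\gamma$ is disputed. The fitted spectrum is $y_2+(2+\gamma vv^T)^{-1}(y_1-y_2)$, so

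$$O(\gamma)=\frac{O_1+O_2}{2}-\frac{\gamma}{2+6\gamma}\;v\cdot(y_1-y_2). \tag{16}$$

Here $W$ is spanned by $(f,0)$, $(0,f)$ and $(v,-v)$, and $H$ contains $(v,0)$ in addition. Equation (6) simply subtracts the best straight line from each experiment.

Table II shows two possible datasets with the same anchors. Including the systematic effect lowers the result in one and raises it in the other. An additive shift displays this exactly, and the scheme of [7] displays it to the accuracy of Eq. (2). Under Eq. (6) the two cases are indistinguishable.

| | Case I | Case II |
|---|---|---|
| $y_1$, with $y_2=0$ | $(-1,-1,1,5)$ | $(5,1,-1,-1)$ |
| $O_1,\ O_2$ | $4,\ 0$ | $4,\ 0$ |
| $O(1)-O(0)$, open or shifted | $-1.5$ | $+1$ |
| $y_1^{\rm blind}$ | $(1,-1,-1,1)$ | $(1,-1,-1,1)$ |
| $O^{\rm blind}(\gamma)$, all $\gamma$ | $0$ | $0$ |
| $\chi^2_{\rm blind}$ / degrees of freedom | $2/2$ | $2/2$ |

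TABLE II. Two datasets that respond oppositely to an analysis choice and have identical blinded data.

If the true $\gamma$ is zero, then $O(1)-O(0)$ has variance $3/16$, and its correlation with $O_1-O_2$ has magnitude $1/\sqrt6$. Choosing between the two fits with open or shifted data permits a bias of $0.17$. Equation (6) reduces this to the unavoidable $B_{\rm anc}=0.07$.

To estimate the cost at a realistic scale, assume $N=1000$ points in 15 datasets, $n=200$ bins, $\kappa\le10^6$ and $\chi^2\le2500$. With $\epsilon=2\times10^{-4}$, Eq. (12) reproduces every global-decorrelation fit to within $0.01\Delta$. Equation (10) gives $k=29$, so the family costs at most 31 degrees of freedom. Protecting one integral per dataset and one earlier combination costs at most 32 more, and hiding the 15 normalizations costs at most 15. At least 722 of the 800 degrees of freedom remain for validation.

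**Conclusions and outlook** – A secret factor or shift shared by a combination and its public inputs largely cancels when they are compared. The projection of Eq. (6) instead hides all declared results and all differences between them. It adds no selection bias, and it retains everything that any scheme with this property can show. Since it has no key, different groups could compare their codes on one blinded dataset, provided that $W$ includes the methods of each.

The guarantees have limits. Independence and optimality assume Gaussian errors and linear estimators. Iterated fits are covered only through Eq. (13), and no small bound on $\ell$ has been proved for local decorrelation. Prior knowledge is covered only if it is included among the anchors. No scheme can stop an analyst from fitting the public tables directly, or from favoring an experiment known to lie high.

The scheme has not been run on measured cross sections. The next step is to construct $H$ for the $\pi^+\pi^-$ channel, which requires only the energy points, the covariance matrices, a reference spectrum and the list of candidate methods.
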